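\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{D^{1,2}_{0,\sigma}}
\newcommand{\Bh}{\dot B^{1/2}_{2,\infty}}
\newcommand{\Bm}{\dot B^{-1}_{\infty,\infty}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Inhomogeneous Navier-Stokes equations]{Global wellposedness for the 3D inhomogeneous Navier-Stokes equations with vacuum and large critical norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inhomogeneous incompressible Navier-Stokes equations in $\R^3$ and in smooth bounded domains, for an arbitrary bounded nonnegative initial density. We show that an initial velocity of any size in $\dot H^{1/2}$, or in $\Bh$, generates a unique global solution if its $\Bm$-norm is small in terms of that size. The threshold depends on the density only through its upper bound. The main step is to prove that the pressure does no work at infinity, whatever the geometry of the vacuum.

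AMS: 35Q35, 35B65, 76D03
\end{abstract}

\section{Introduction}

In a mixture of immiscible incompressible fluids the density is carried by the flow. It jumps across interfaces, and it may be negligible in large regions. Such flows are modelled by the system
\begin{equation}\label{ns}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u+\nabla P=0,\\
\dv u=0,
\end{array}\right.
\end{equation}
for the density $\rho$, the velocity $u$ and the pressure $P$, with a constant viscosity $\mu>0$. Throughout, $\Omega$ is $\R^3$ or a smooth bounded domain in $\R^3$, and we prescribe
\begin{equation}\label{initial}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u=0\ \text{ on }\partial\Omega\text{ or at infinity}.
\end{equation}

For regular positive densities, the theory of strong solutions goes back to \cite{LS,AKM}. When vacuum is allowed, global weak solutions are constructed in \cite{Lions}, and local strong solutions, under a compatibility condition, in \cite{CK}. Craig, Huang and Wang \cite{CHW} proved that these strong solutions are global if $\|u_0\|_{\dot H^{1/2}}$ is small in terms of $\mu$, $\Omega$ and $\|\rho_0\|_{L^\infty}$. This extended the theorem of Fujita and Kato \cite{FK} to variable density.

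The regularity of the density was later shown to be unnecessary. This was done for subcritical velocities in \cite{PZZ,DM}, for velocities small in $\dot B^{1/2}_{2,1}$ in \cite{Zhang,DW}, and for velocities small in $\dot H^{1/2}$ in \cite{HSWZ}; see also \cite{AGZ}. To our knowledge, the best result for general bounded densities is the following one, due to Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ}.

\begin{theorem}\label{known}
Let $\Omega=\R^3$, $0\le\rho_0\le\bar\rho$, $\rho_0\not\equiv0$ and $\dv u_0=0$. If $\|u_0\|_{\Bh}$ is small in terms of $\mu$ and $\bar\rho$, then \eqref{ns}-\eqref{initial} has a unique global solution.
\end{theorem}

For constant density, smallness in much weaker norms suffices \cite{Kato,CMP}. Results of that type are available for \eqref{ns} when the density has some regularity and a positive lower bound, or is close to a constant; see \cite{DW,HSWZZ,HNSWZZ} and their references. In this paper we pass to a weaker norm with no such restriction.

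The system is invariant under $(\rho,u)\mapsto(\rho(\lambda^2t,\lambda x),\lambda u(\lambda^2t,\lambda x))$. We use two norms which respect this scaling. Let $L^2_\sigma$ and $\Ds$ be the closures of the solenoidal fields in $C_0^\infty(\Omega)$ for the norms $\|w\|_2$ and $\|\nabla w\|_2$, and extend densities and velocities by zero outside $\Omega$. For $u_0\in L^2_\sigma+\Ds$ set
\[
[u_0]=\sup_{r>0}\,r^{-\frac12}\inf_{a\in\Ds}\big(\|u_0-a\|_2+r\|\nabla a\|_2\big),\qquad
\|u_0\|_{\Bm}=\sup_{t>0}\sqrt t\,\|e^{t\Delta}u_0\|_\infty .
\]
On $\R^3$, $[u_0]$ is equivalent to the $\Bh$-norm, so $[u_0]\le C\|u_0\|_{\dot H^{1/2}}$. On a bounded domain it is dominated by the norm of the real interpolation space $(L^2_\sigma,\Ds)_{1/2,2}$, which we take as the meaning of $\dot H^{1/2}$ there. The second norm is the weakest critical norm for the velocity.

We call $(\rho,u)$ a \emph{solution} on $(0,T]$ if:
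\begin{enumerate}
\item[(i)] $\rho\ge0$ is bounded by $\|\rho_0\|_\infty$ or by the given bound $\bar\rho$, is weak-$*$ continuous on $[0,T]$, equals $\rho_0$ at $t=0$, and satisfies the mass equation in $\mathcal D'((0,T)\times\R^3)$;
\item[(ii)] $u\in H^1_{loc}((0,T];\Ds)$, and the momentum equation holds a.e., with $\sqrt\rho\,u_t,\nabla^2u,\nabla P\in L^2_{loc}((0,T];L^2(\Omega))$;
\item[(iii)] $\displaystyle\sup_{0<t\le T}\big(t^{-\frac14}\|\sqrt\rho\,(u-u_0)\|_2+t^{\frac14}\|\nabla u\|_2+t^{\frac12}\|u\|_\infty\big)<\infty$.
\end{enumerate}
Our main result reads as follows.

\begin{theorem}\label{main}
For every $M>0$ there is $\varepsilon>0$, depending only on $M$, $\mu$, $\bar\rho$ and $\Omega$, with the following property. If $\rho_0$ is measurable, $0\le\rho_0\le\bar\rho$, and
\begin{equation}\label{small}
[u_0]\le M,\qquad \|u_0\|_{\Bm}\le\varepsilon,
\end{equation}
then \eqref{ns}-\eqref{initial} has a global solution, and every solution on an interval $(0,T]$ with the same data coincides with it. Moreover, with $C=C(\mu,\bar\rho,\Omega)$,
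\begin{equation}\label{decay}
\|\nabla u(t)\|_2\le C\min\big\{Mt^{-\frac14},\ \|\sqrt{\rho_0}\,u_0\|_2\,t^{-\frac12}\big\}.
\end{equation}
\end{theorem}

For constant density in $\R^3$, this follows from the classical theory by interpolation. That argument rests on $L^p$ estimates for the linearized problem, which are not available for a rough density with large variations. We keep instead the continuity scheme of \cite{CHW}, in which a scale invariant quantity bounded by $2$ is shown to be bounded by $1$. Our quantity is $\sup_t\sqrt t\|u(t)\|_\infty$. Energy estimates then give large bounds, and the improvement is obtained by compactness, in the spirit of \cite{RS}. If it failed, rescaling would produce a nonzero flow of finite energy starting from rest, and the energy identity should exclude such a flow.

The difficulty lies in this last step. Nothing is known about the limiting density except that it is bounded, and both $u$ and $P$ are only in $L^6$. Cutting off at radius $R$ leaves a pressure term whose natural bound grows like $R$. The question is related to Heywood's problem on solenoidal fields in unbounded domains \cite{Heywood}, with the vacuum set in the role of the domain. We settle it for every bounded density.

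\begin{theorem}\label{orth}
Let $0\le V\in L^\infty(\R^3)$. Suppose that $P\in D^{1,2}_0(\R^3)$, $G\in H^1(\R^3)$ and $F\in L^2(\R^3)$ satisfy
\begin{equation}\label{gradP}
\nabla P=\curl G+\sqrt V F .
\end{equation}
Then for every $w\in D^{1,2}_0(\R^3)$ with $\dv w=0$ and $\sqrt Vw\in L^2$,
\[
\int\big(G\cdot\curl w+\sqrt VF\cdot w\big)\,dx=0 .
\]
\end{theorem}

The proof uses cutoffs adapted to $P$ and $V$. They are built from an inequality of Ne\v cas type, which we derive from the Alt-Caffarelli-Friedman monotonicity formula \cite{ACF} in the form given in \cite{CJK}.

\medskip\noindent{\it Remarks:}
Since $\|u_0\|_{\Bm}\le C[u_0]$, the case $M=1$ already gives global wellposedness for the data of Theorem \ref{known}. It also contains the main theorem of \cite{CHW}. Indeed, the strong solution of \cite{CK} satisfies (i)-(iii), so it obeys \eqref{decay}, and it is global by the criterion of \cite{Kim}.

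The new data can be as large as we wish in $\dot H^{1/2}$ and in $\Bh$. For $0\ne\varphi\in C_0^\infty(\Omega)$ and any $\Lambda>0$, take
\[
u_0=\Lambda k^{-\frac32}\curl\big(\varphi(x)\sin(kx_1)e_3\big).
\]
For large $k$ both norms are comparable to $\Lambda$, while $\|u_0\|_{\Bm}\le C\|u_0\|_3\le C\Lambda k^{-1/2}$. Thus the theorem applies for $k\ge k_0(\Lambda)$, simultaneously for all $0\le\rho_0\le\bar\rho$.

The constant $\varepsilon$ comes from a compactness argument and is not explicit. We do not know whether smallness of $u_0$ in $L^3$ alone, with a threshold independent of $M$, suffices for general densities.

\medskip
Section 2 collects notation and auxiliary lemmas, and Section 3 contains the proof of Theorem \ref{orth}. Theorem \ref{main} is proved in Section 4 for $\Omega=\R^3$ and in Section 5 for a bounded domain.

\section{Notation and preliminary lemmas}

Replacing $(\rho,u,t)$ by $(\rho/\bar\rho,\bar\rho u/\mu,\mu t/\bar\rho)$, we assume from now on that $\mu=\bar\rho=1$. We write $\|\cdot\|_q$ for the $L^q$-norm, $D=\partial_t+u\cdot\nabla$ and $\dot u=Du$. The space $D^{1,2}_0$ is the closure of $C_0^\infty$ for $\|\nabla\cdot\|_2$. We let $\zeta_R=\zeta(\cdot/R)$ be a standard cutoff. By Hardy's inequality, $\|y\nabla\zeta_R\|_2\to0$ as $R\to\infty$ for $y\in D^{1,2}_0$.

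Constants $C$ may depend on $\Omega$, but are unchanged when $\Omega$ is translated or dilated. Constants $K$ may depend also on $M$.

We use the following standard estimates \cite{Galdi}. If $w\in\Ds\cap H^2$ and $-\Delta w+\nabla\Pi=F$, then
\begin{equation}\label{stokes}
\|\nabla^2w\|_q+\|\nabla\Pi\|_q\le C\|F\|_q\qquad(q=2,6),
\end{equation}
\begin{equation}\label{GN}
\begin{gathered}
\|\nabla w\|_6\le C\|\nabla^2w\|_2,\qquad \|\nabla w\|_4^2\le C\|w\|_\infty\|\nabla^2w\|_2,\\
\|\nabla w\|_\infty\le C\|w\|_\infty^{1/3}\|\nabla^2w\|_6^{2/3}.
\end{gathered}
\end{equation}

The next lemma is the classical local theory; see \cite{LS,AKM,Danchin,Kim}. We call its solutions \emph{regular}.

\begin{lemma}\label{local}
Let $\rho_0$ be smooth and constant outside a compact set, with $0<\inf\rho_0\le\rho_0\le1$, and let $u_0\in\Ds\cap H^2$. Then there is a solution on a maximal interval $[0,T^*)$. On compact subintervals $\rho$ is Lipschitz, $\inf\rho_0\le\rho\le1$, $u\in C_tH^2$ and $u_t\in C_tL^2\cap L^2_tH^1$. If $T^*<\infty$, then $\|\nabla u(t)\|_2$ is unbounded as $t\to T^*$.
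\end{lemma}

We shall measure smallness in $L^{3,\infty}$, using a weak form of the refined Sobolev inequality of \cite{GMO}.

\begin{lemma}\label{refined}
$\|u_0\|_{L^{3,\infty}}\le C[u_0]^{2/3}\|u_0\|_{\Bm}^{1/3}$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, $\|u_0-e^{r^2\Delta}u_0\|_2\le[u_0]\sqrt r$. Given $\alpha>0$, take $r=2\|u_0\|_{\Bm}/\alpha$. Then $|e^{r^2\Delta}u_0|\le\alpha/2$, and so $|\{|u_0|>\alpha\}|\le4\alpha^{-2}[u_0]^2r$.
\end{proof}

\begin{lemma}\label{transport}
Let $\rho$ satisfy {\rm(i)} with a velocity such that $\sqrt t\|u(t)\|_\infty$ is bounded.

{\rm(a)} For $y\in D^{1,2}_0$ and $s,t\in[0,T]$,
\[
\|\sqrt{\rho(t)}\,y\|_2\le\|\sqrt{\rho(s)}\,y\|_2+\|\nabla y\|_2\Big|\int_s^t\|u\|_\infty\,d\tau\Big| .
\]

{\rm(b)} If $z\in H^1_{loc}((0,T];D^{1,2}_0)$, $\sqrt\rho z\in L^\infty_{loc}((0,T];L^2)$ and $\sqrt\rho Dz\in L^2_{loc}((0,T];L^2)$, then $\frac12\frac d{dt}\|\sqrt\rho z\|_2^2=\int\rho Dz\cdot z\,dx$.
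\end{lemma}

\begin{proof}
Testing the mass equation with $|\zeta_Ry|^2$ gives
\[
\Big|\frac d{dt}\|\sqrt\rho\,\zeta_Ry\|_2^2\Big|\le2\|u\|_\infty\|\nabla(\zeta_Ry)\|_2\|\sqrt\rho\,\zeta_Ry\|_2 .
\]
Integrate and let $R\to\infty$ to get (a). For (b), test with $\zeta_R|z|^2$ and let $R\to\infty$.
\end{proof}

Finally we recall the theorem of Caffarelli, Jerison and Kenig \cite[Theorem 1.3 and the remarks after it]{CJK}. If $v_1,v_2\ge0$ are continuous in the unit ball $B_1\subset\R^3$, $v_1v_2=0$ and $\Delta v_i\ge-1$, then for $0<r\le\frac12$,
\begin{equation}\label{cjk}
\frac1{r^4}\int_{B_r}\frac{|\nabla v_1|^2}{|x|}\,dx\int_{B_r}\frac{|\nabla v_2|^2}{|x|}\,dx\le C\big(1+\|v_1\|_{L^2(B_1)}^2+\|v_2\|_{L^2(B_1)}^2\big)^2 .
\end{equation}

\begin{lemma}\label{acf}
Let $v$ be continuous in $B(x,r)$ and $C^1$ near $x$, with $v(x)=0$. Suppose its positive and negative parts satisfy $v^\pm\le a_\pm$ and $\Delta v^\pm\ge-a_\pm r^{-2}$, where $a_\pm>0$. Then $|\nabla v(x)|^2\le Ca_+a_-r^{-2}$.
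\end{lemma}

\begin{proof}
Rescale to $B(x,r)=B_1$ and apply \eqref{cjk} to $v^\pm/a_\pm$. As the radius tends to $0$, the left side tends to $\pi^2|\nabla v(0)|^4/(a_+a_-)^2$.
\end{proof}

\section{Proof of Theorem \ref{orth}}

All constants $C,c$ in this section are absolute. We write
\[
L=-\Delta+V,\qquad\|w\|_V^2=\|\nabla w\|_2^2+\|\sqrt Vw\|_2^2,\qquad g^2=|F|^2+|G|^2 .
\]

\subsection{A local estimate for the pressure}
For $s>0$ let $h_s$ be the bounded solution of
\[
Lh_s=s^{-2}(1-h_s)\quad\text{in }\R^3 .
\]
It is a variant of the landscape function of \cite{FM}, and it is close to $1$ at the points where $V$ is negligible at scale $s$. It belongs to $W^{2,q}_{loc}$ for all $q<\infty$. By the comparison principle, $(1+s^2\|V\|_\infty)^{-1}\le h_s\le1$, and $h_s$ is nonincreasing in $s$. Moreover
\begin{equation}\label{yukawa}
1-h_s=k_s*(Vh_s),\qquad k_s(x)=\frac{e^{-|x|/s}}{4\pi|x|}.
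\end{equation}

\begin{lemma}\label{hs}
{\rm(a)} For $w\in D^{1,2}_0$ with $\|w\|_V<\infty$,
\[
\int|w|^2\big(|\nabla h_s|^2+s^{-2}(1-h_s)\big)\,dx\le4\|w\|_V^2 .
\]

{\rm(b)} If $x'\in B(x,s)$, then $\int_{B(x,s)}(1-h_s)\,dy\le Cs^3(1-h_s(x'))$.

{\rm(c)} If $V\ge(1+|x|^2)^{-1}$, then $h_s\to0$ locally uniformly as $s\to\infty$.
\end{lemma}

\begin{proof}
(a) By density we may take $w\in C_0^\infty$. Testing the equation of $h=h_s$ with $|w|^2/h$ gives
\[
\int|w|^2\Big(\frac{|\nabla h|^2}{h^2}+\frac{1-h}{s^2h}\Big)dx=\int\Big(\nabla|w|^2\cdot\frac{\nabla h}h+V|w|^2\Big)dx .
\]
Now use Young's inequality and $h\le1$.

(b) This follows from \eqref{yukawa} and the bound $k_s*1_{B(x,s)}\le Cs^3k_s(x'-\cdot)$.

(c) The decreasing limit $h_\infty$ satisfies $\Delta h_\infty=Vh_\infty\ge0$, so its spherical means are nondecreasing. By \eqref{yukawa} and Fatou's lemma, $\int Vh_\infty|y|^{-1}dy\le4\pi$. Hence $h_\infty=0$. The convergence is locally uniform because $h_s$ and $\Delta h_s$, and therefore $\nabla h_s$, are uniformly bounded for $s\ge1$.
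\end{proof}

\begin{lemma}[Ne\v cas inequality with a potential]\label{necas}
There is an absolute $\delta_0\in(0,1)$ with the following property. If \eqref{gradP} holds, then for every ball $B(x,s)$ there is a number $p$ such that
\[
\int_{B(x,s/2)\cap\{h_s>1-\delta_0\}}|P-p|^2\,dy\le C\int_{B(x,s)}g^2\,dy .
\]
\end{lemma}

\begin{proof}
By scaling, which replaces $V$ by $s^2V$, we may take $B(x,s)=B_1=:B$. Write $h=h_1$, and assume that $E=B_{1/2}\cap\{h>1-\delta_0\}$ is nonempty. Then $\int_B(1-h)\le C\delta_0$ by Lemma \ref{hs}(b). Recall that the first two Dirichlet eigenvalues of $-\Delta$ on $B$ are $\pi^2<10$ and $(4.4934\ldots)^2>20.1$.

\emph{Step 1: the ground state.} Let $\lambda\ge\pi^2$ be the first Dirichlet eigenvalue of $L$ on $B$. Let $f\in C^1(\bar B)$ be its positive eigenfunction, with $\|f\|_2=1$. If $\varphi$ is the corresponding function for $V=0$, then
\[
\int_B\big(|\nabla(\varphi h)|^2+V\varphi^2h^2\big)=\int_B\big(h^2|\nabla\varphi|^2+\varphi^2h(1-h)\big)\le\pi^2+C\delta_0,
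\]
while $\int_B\varphi^2h^2\ge1-C\delta_0$. So $\lambda\le10$ if $\delta_0$ is small.

Let $\mathcal G$ be the Dirichlet Green operator of $-\Delta$ on $B$. From
\[
f=\lambda\mathcal Gf-\mathcal G(Vf)
\]
we get $f\le C$. Then $(L+1)f\le C(L+1)h$, so $f\le Ch$. By \eqref{yukawa}, it follows that $\mathcal G(Vf)\le Ck_1*(Vh)=C(1-h)$. Since $0\le f\le C$ and $\|f\|_2=1$, we also have $\mathcal Gf\ge c$ on $B_{1/2}$. Decreasing $\delta_0$, we obtain
\begin{equation}\label{flow}
f\ge c\quad\text{on }E .
\end{equation}

\emph{Step 2: an auxiliary operator.} Put $\psi=f^2$ and $W=2V+2|\nabla f|^2/f^2$. Then $W\ge0$ is locally bounded in $B$, $W\psi$ is bounded, and
\[
(-\Delta+W)\psi=2\lambda\psi .
\]
Let $H=-\Delta+W$, with form domain $\{y\in H^1_0(B):\sqrt Wy\in L^2\}$. Since $W\ge0$, the second eigenvalue of $H$ exceeds $20.1$, whereas $2\lambda\le20$. Thus $\psi$ is the first eigenfunction, and
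\begin{equation}\label{gap}
1-2\lambda H^{-1}\text{ is invertible on }\psi^\perp\subset L^2(B),\text{ with inverse of norm at most }201 .
\end{equation}

\emph{Step 3: test fields.} For $\phi\in L^\infty(B)$ put $y=H^{-1}\phi$ and
\[
b=y\nabla\psi-\psi\nabla y\in H^1_{loc}(B).
\]
A direct computation gives
\begin{equation}\label{divcurl}
\dv b=\psi(\phi-2\lambda y),\qquad\curl b=2\nabla y\times\nabla\psi=4\frac{\nabla f}f\times b .
\end{equation}
We claim that
\begin{equation}\label{bpoint}
|b(x)|\le Cf(x)I(x),\qquad I(x)=\int_B\frac{|\phi(z)|}{|x-z|^2}\,dz .
\end{equation}

Let $\Gamma(x,z)$ be the Green function of $H$. It is $C^1$ in $x\in B\setminus\{z\}$, and it lies between $0$ and the Green function of $-\Delta$. In particular it vanishes continuously on $\partial B$. Fix $x\ne z$ in $B$, let $r=|x-z|/2\le1$, and set
\[
v_z=\psi(x)\Gamma(\cdot,z)-\Gamma(x,z)\psi ,
\]
extended by zero outside $B$. Then $v_z(x)=0$ and $b(x)=-\int_B\nabla v_z(x)\phi(z)\,dz$. In $B(x,r)$ we have
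\[
v_z^+\le C\psi(x)/r,\qquad v_z^-\le C/r .
\]
In $B(x,r)\cap B$ we have $\Delta v_z=Wv_z+2\lambda\Gamma(x,z)\psi$. Hence $\Delta v_z^+\ge0$ and $\Delta v_z^-\ge-C/r$ on the open sets where these functions are positive. As they are continuous and nonnegative, the same inequalities hold in all of $B(x,r)$. Lemma \ref{acf} yields $|\nabla v_z(x)|^2\le C\psi(x)r^{-4}$, which proves \eqref{bpoint}.

Since $I$ is a multiple of $(-\Delta)^{-1/2}(|\phi|1_B)$, we have $\|I\|_{H^1(B)}\le C\|\phi\|_2$. Testing $Lf=\lambda f$ with $fI^2$ and using $f\le C$, we get
\[
\int_B\big(|\nabla f|^2+Vf^2\big)I^2\le C\|I\|_{H^1(B)}^2 .
\]
Together with \eqref{divcurl} and \eqref{bpoint}, this gives
\[
\|\curl b\|_2+\|\sqrt Vb\|_2\le C\|\phi\|_2 .
\]

\emph{Step 4: conclusion.} By \eqref{bpoint}, $|b|$ is bounded by a multiple of the distance to $\partial B$. So we may test \eqref{gradP} with $b$, using cutoffs near $\partial B$, and no boundary terms appear. This gives
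\[
\Big|\int_BP\,\psi\,(1-2\lambda H^{-1})\phi\Big|\le C\|g\|_{L^2(B)}\|\phi\|_2 ,
\]
which extends by density to $\phi\in L^2(B)$. Choose $p$ such that $q=\psi(P-p)$ is orthogonal to $\psi$. By \eqref{gap}, choose $\phi$ with $(1-2\lambda H^{-1})\phi=q$ and $\|\phi\|_2\le C\|q\|_2$. The left side is then $\|q\|_2^2$, so $\|q\|_2\le C\|g\|_{L^2(B)}$. We conclude by \eqref{flow}.
\end{proof}

\subsection{Construction of the cutoffs}

\begin{proof}[Proof of Theorem \ref{orth}]
We may assume $g\not\equiv0$. We may also replace $V$ by $V+(1+|x|^2)^{-1}$, changing $F$ so that $\sqrt VF$ stays the same. This does not increase $|F|$, and $\|w\|_V$ remains finite by Hardy's inequality.

\emph{Step 1: a partition of unity by scales.} Let $\delta\in(0,\delta_0)$ be a small absolute constant, fixed in Step 2. Take $s_0>0$ with $s_0^2\|V\|_\infty\le\delta/3$, and let $s_j=2^js_0$ for $j\ge0$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ below $1-2\delta/3$ and to $1$ above $1-\delta/3$. Define
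\[
E_j=\{h_{s_j}>1-\delta_0\},\quad U_j=\{h_{s_j}>1-\delta\},\quad\theta_j=\vartheta(h_{s_j}),\quad\chi_j=\theta_j-\theta_{j+1}\ge0 .
\]
The sets $E_j$ and $U_j$ decrease with $j$, the support of $\theta_j$ lies in $U_j\subset E_j$, and $\theta_0=1$. By Lemma \ref{hs}(c), $\sum_j\chi_j=1$, and the sum is locally finite. The function
\[
\omega_j=s_j^{-1}\chi_j+|\nabla\theta_{j+1}|
\]
is supported in $U_j$. Since $\chi_j^2\le C(1-h_{s_{j+1}})$, Lemma \ref{hs}(a) gives
\begin{equation}\label{hardy}
\|v\,\omega_j\|_2\le C\|v\|_V\qquad\text{for all }v\in D^{1,2}_0 .
\end{equation}

\emph{Step 2: local means.} Define $m_j>0$ by
\[
m_j(x)^2=s_j^{-3}\int\Big(1+\frac{|x-y|}{s_j}\Big)^{-4}g(y)^2\,dy .
\]
Then $\|m_j\|_2=C\|g\|_2$, $|\nabla m_j|\le2m_j/s_j$, and $cm_j\le m_{j+1}\le Cm_j$.

Let $\varphi\in C_0^\infty(B_{1/4})$ be nonnegative with integral $1$, and let $\varphi_j=s_j^{-3}\varphi(\cdot/s_j)$. For $x\in U_j$, Lemma \ref{hs}(b) gives $|B(x,s_j)\setminus E_j|\le C\delta\delta_0^{-1}s_j^3$. We fix $\delta$ so small that $\varphi_j*1_{E_j}\ge\frac12$ on $U_j$, and we define on $U_j$
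\[
\Phi_j=\frac{\varphi_j*(1_{E_j}P)}{\varphi_j*1_{E_j}},\qquad\Psi_j=|\Phi_j|+m_j .
\]

Let $x\in U_j$, and let $p$ be given by Lemma \ref{necas} for $B(x,s_j)$. Then
\[
\int_{E_j\cap B(x,s_j/2)}|P-p|^2\le Cs_j^3m_j(x)^2 .
\]
Consequently $|\Phi_j-p|+s_j|\nabla\Phi_j|\le Cm_j(x)$ on $U_j\cap B(x,s_j/4)$. If $x\in U_{j+1}$, then $\Phi_{j+1}(x)$ is an average of $P$ over a subset of $E_j\cap B(x,s_j/2)$, with weight at most $Cs_j^{-3}$. So $|\Phi_{j+1}(x)-p|\le Cm_j(x)$ as well. We conclude that
\begin{equation}\label{Psi}
|\nabla\Psi_j|\le Cs_j^{-1}m_j\ \text{ on }U_j,\qquad|\Psi_{j+1}-\Psi_j|\le Cm_j\ \text{ on }U_{j+1}.
\end{equation}
In particular $\Psi_j\le C\Psi_{j+1}$ on $U_{j+1}$. We also have
\[
\int_{U_j\cap B(x,s_j/4)}|P-\Phi_j|^2\le C\int_{B(x,s_j/8)}m_j^2 .
\]
Summing over a maximal $s_j/4$-separated subset of $U_j$, we obtain
\begin{equation}\label{PPhi}
\|P-\Phi_j\|_{L^2(U_j)}\le C\|g\|_2 .
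\end{equation}
Finally, since $P\in L^6$ and $g\in L^2$, the function $\Psi_j$ tends to $0$ at infinity, and
\begin{equation}\label{Psitop}
\Psi_j\le Cs_j^{-1/2}\|P\|_6+s_j^{-3/2}\|g\|_2 .
\end{equation}

\emph{Step 3: the cutoffs.} For a large integer $N$ set
\[
\eta_j=\min\big\{1,(2+N^{-1}\log\Psi_j)^+\big\}\ \text{ on }U_j,\qquad\eta^N=\sum_j\chi_j\eta_j .
\]
Each $\eta_j$ vanishes for large $|x|$. By \eqref{Psitop}, $\eta_j=0$ for $j\ge10N$ when $N$ is large. Thus $\eta^N$ is Lipschitz with compact support, and $0\le\eta^N\le1$. On a given compact set only finitely many $\chi_j$ are nonzero, and $\Psi_j\ge m_j>0$. Hence $\eta^N=1$ on that set for large $N$.

Since $\nabla\theta_0=0$, summation by parts gives
\[
\nabla\eta^N=\sum_j\chi_j\nabla\eta_j+\sum_j(\eta_{j+1}-\eta_j)\nabla\theta_{j+1}.
\]
By \eqref{Psi},
\[
|\nabla\eta^N|\le\frac CN\sum_{j\le10N}\frac{m_j}{\Psi_j}\,\omega_j .
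\]
Now $m_j/\Psi_j\le1$ and $|P|m_j/\Psi_j\le|P-\Phi_j|+m_j$. So \eqref{hardy} and \eqref{PPhi} show that each scale contributes at most $CN^{-1}\|g\|_2\|v\|_V$ to the integral below, and we get
\begin{equation}\label{uniform}
\int(|P|+|G|)\,|v|\,|\nabla\eta^N|\,dx\le C\|g\|_2\|v\|_V\qquad\text{for all }v\in D^{1,2}_0 .
\end{equation}

\emph{Step 4: conclusion.} Fix $R$. For large $N$ the gradient of $\eta^N$ vanishes on the support of $\zeta_R$, so \eqref{uniform} with $v=(1-\zeta_R)w$ gives
\[
\limsup_{N\to\infty}\int(|P|+|G|)|w||\nabla\eta^N|\,dx\le C\|g\|_2\|(1-\zeta_R)w\|_V .
\]
The right side tends to $0$ as $R\to\infty$. On the other hand, testing \eqref{gradP} with $\eta^Nw$ and using $\dv w=0$ gives
\[
\int\eta^N\big(G\cdot\curl w+\sqrt VF\cdot w\big)\,dx=-\int\big(Pw\cdot\nabla\eta^N+G\cdot(\nabla\eta^N\times w)\big)\,dx .
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

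Let $(\rho,u)$ be a solution of \eqref{ns}. Then for a.e.\ $t$,
\begin{equation}\label{test}
\int\rho\dot u\cdot w\,dx+\int\nabla u:\nabla w\,dx=0\qquad\text{for all }w\in\Ds\text{ with }\sqrt\rho\,w\in L^2 .
\end{equation}
On $\R^3$ this is Theorem \ref{orth} with $V=\rho(t)$, $G=-\curl u$ and $F=-\sqrt\rho\,\dot u$, after a constant is subtracted from $P$. On a bounded domain it is an integration by parts.

\section{Proof of Theorem \ref{main} for $\Omega=\R^3$}

Only the proof of Theorem \ref{key} below uses $\Omega=\R^3$. The other arguments of this section are written so as to apply to bounded domains too.

\subsection{A Priori Estimates}
For a regular solution on $[0,T]$, define
\[
A(t)=\sup_{0\le s\le t}\sqrt s\,\|u(s)\|_\infty .
\]

\begin{theorem}\label{key}
Let $\Omega=\R^3$. For all $M>0$ and $\kappa\in(0,1]$ there is $\varepsilon_1>0$ such that every regular solution with
\begin{equation}\label{boot}
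[u_0]\le M,\qquad A(T)\le2
\end{equation}
and $\|u_0\|_{L^{3,\infty}}\le\varepsilon_1$ satisfies $A(T)\le\kappa$.
\end{theorem}

We first derive bounds which involve no smallness. As in \cite{CHW}, we work with the linear system
\begin{equation}\label{lin}
\rho Dw-\Delta w+\nabla\Pi=0,\qquad w(t)\in\Ds .
\end{equation}
For regular $(\rho,u)$ it has a unique solution for each initial value in $L^2_\sigma$, and the computations below are justified by the usual Galerkin approximation. Testing with $w_t$ gives
\begin{equation}\label{E1}
\frac d{dt}\|\nabla w\|_2^2+\|\sqrt\rho\,w_t\|_2^2\le\|u\|_\infty^2\|\nabla w\|_2^2\le\frac4t\|\nabla w\|_2^2 .
\end{equation}

\begin{lemma}\label{first}
Under \eqref{boot}, for $0<t\le T$,
\begin{gather}
\|\sqrt\rho\,(u(t)-u_0)\|_2^2+\int_0^t\|\nabla u\|_2^2\,ds\le CM^2t^{\frac12},\label{L2}\\
\|\nabla u(t)\|_2^2+\int_{t/8}^t\|\sqrt\rho\,u_t\|_2^2\,ds\le CM^2t^{-\frac12}.\label{H1}
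\end{gather}
\end{lemma}

\begin{proof}
Fix $t$, and choose $a\in\Ds$ with
\begin{equation}\label{a}
\|u_0-a\|_2+\sqrt t\,\|\nabla a\|_2\le2Mt^{\frac14}.
\end{equation}
Testing the momentum equation with $v=u-a$ yields
\[
\frac d{ds}\|\sqrt\rho\,v\|_2^2+\|\nabla v\|_2^2\le\|\nabla a\|_2^2+2\|u\|_\infty\|\nabla a\|_2\|\sqrt\rho\,v\|_2 .
\]
Since $\int_0^t\|u\|_\infty\,ds\le4\sqrt t$, we obtain \eqref{L2}. Then there is a time in $(t/16,t/8)$ at which $\|\nabla u\|_2^2\le CM^2t^{-1/2}$. Integrating \eqref{E1} from that time gives \eqref{H1}.
\end{proof}

\begin{lemma}\label{second}
Assume \eqref{boot} with $T\ge4$. If $w$ solves \eqref{lin} on $[\frac12,4]$, then
\[
\sup_{[1,4]}\big(\|\sqrt\rho\,w_t\|_2^2+\|\nabla w\|_{H^1}^2\big)+\int_1^4\|\nabla w_t\|_2^2\,dt\le K\int_{1/2}^4\|\nabla w\|_2^2\,dt .
\]
Consequently, under \eqref{boot} with any $T$, for $0<t\le T$,
\begin{equation}\label{H2}
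\|(\sqrt\rho\,u_t,\sqrt\rho\,\dot u,\nabla^2u,\nabla P)(t)\|_2+\|\nabla u_t\|_{L^2(t/4,t;L^2)}\le Kt^{-\frac34}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y(w)^2=\|\sqrt\rho\,w_t\|_2^2+\|\nabla w\|_2^2$. On $[\frac12,4]$ we have $\|u\|_\infty\le C$, so by \eqref{stokes} and \eqref{GN},
\[
\|\sqrt\rho Dw\|_2+\|\nabla w\|_{H^1}+\|\nabla w\|_3+\|\nabla w\|_6\le CY(w).
\]
Differentiating \eqref{lin} in time, we find $\rho Dw_t-\Delta w_t+\nabla\Pi_t=\mathcal F(w)$, where
\[
\langle\mathcal F(w),\phi\rangle=-\int\rho u\cdot\nabla(Dw\cdot\phi)\,dx-\int\rho(u_t\cdot\nabla w)\cdot\phi\,dx .
\]
Since $\|\nabla Dw\|_2\le\|\nabla w_t\|_2+\|\nabla u\|_3\|\nabla w\|_6+\|u\|_\infty\|\nabla^2w\|_2$, we get
\begin{equation}\label{F}
\begin{aligned}
|\langle\mathcal F(w),\phi\rangle|\le{}&C\|u\|_\infty\big(\|\nabla w_t\|_2+(1+Y(u))Y(w)\big)\|\sqrt\rho\,\phi\|_2\\
&+C\big(\|u\|_\infty Y(w)+Y(u)\|\nabla w\|_3\big)\|\nabla\phi\|_2 .
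\end{aligned}
\end{equation}
Taking $\phi=w_t$ and adding \eqref{E1},
\[
\frac d{dt}Y(w)^2+\|\nabla w_t\|_2^2\le C\big(1+Y(u)^2\big)Y(w)^2 .
\]
By Lemma \ref{first}, $\int_{1/2}^4Y(u)^2\le CM^2$. By \eqref{E1}, $\int_{2/3}^1Y(w)^2\le C\int_{1/2}^1\|\nabla w\|_2^2$. Gronwall's inequality, started from a suitable time in $(\frac23,1)$, proves the first assertion. For \eqref{H2}, rescale so that $t=4$, take $w=u$, and use \eqref{L2} and \eqref{stokes}.
\end{proof}

\begin{lemma}[Passage to the limit]\label{limit}
Let $(\rho^n,u^n)$ be regular solutions on $[0,T]$ satisfying \eqref{boot}, with $u_0^n\to u_0$ in $L^2_{loc}$. Along a subsequence, $\rho^n(t)\to\rho(t)$ weak-$*$ for each $t\in[0,T]$, and $u^n\to u$ locally uniformly on $(0,T]\times\R^3$. The limit is a solution with data $(\rho(0),u_0)$, and
\[
\|\sqrt\rho\,(u-u_0)\|_2\le CMt^{\frac14},\qquad\|\nabla u\|_2\le CMt^{-\frac14}.
\]
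\end{lemma}

\begin{proof}
By \eqref{H1} and \eqref{H2}, locally in $(0,T]$ the $u^n$ are bounded in $H^1_tL^6$ and the $\nabla u^n$ in $L^\infty_tL^6$. So the $u^n$ are locally equicontinuous. The mass equation and the bound $\|u^n\|_\infty\le2t^{-1/2}$ make the $\rho^n$ weakly equicontinuous on $[0,T]$. This gives the convergence and (i).

For each $t$, we have $\int\zeta_R\rho^n|u^n-u_0^n|^2\to\int\zeta_R\rho|u-u_0|^2$. With Lemma \ref{first} and lower semicontinuity, this gives (iii) and the two stated bounds.

Next, in the sense of distributions,
\[
\rho^n\dot u^n=\partial_t(\rho^nu^n)+\dv(\rho^nu^n\otimes u^n)\to\partial_t(\rho u)+\dv(\rho u\otimes u)=\rho\dot u .
\]
For a test function $\phi$ we have $\|\sqrt{\rho^n}\phi\|_{L^2_{t,x}}\to\|\sqrt\rho\,\phi\|_{L^2_{t,x}}$. So \eqref{H2} and duality give $\sqrt\rho\,\dot u\in L^2_{loc}((0,T];L^2)$. The rest of (ii) follows from \eqref{H2} by weak compactness.
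\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Suppose the statement is false. Then there are regular solutions satisfying \eqref{boot}, with $\|u_0^n\|_{L^{3,\infty}}\to0$, and points $(t_n,x_n)$ with $\sqrt{t_n}\,|u^n(t_n,x_n)|>\kappa$. By scaling and translation we may assume $(t_n,x_n)=(1,0)$.

Since $u_0^n\to0$ in $L^2_{loc}$, Lemma \ref{limit} provides a solution on $(0,1]$ with
\begin{equation}\label{contra}
|u(1,0)|\ge\kappa,\qquad\|\sqrt\rho\,u(t)\|_2\le CMt^{\frac14}.
\end{equation}
We may therefore take $w=u$ in \eqref{test}. By Lemma \ref{transport}(b),
\begin{equation}\label{energy}
\frac12\frac d{dt}\|\sqrt\rho\,u\|_2^2+\|\nabla u\|_2^2=0 .
\end{equation}
The energy tends to $0$ as $t\to0$, so $\nabla u=0$. As $u(t)\in L^6$, we get $u=0$, which contradicts \eqref{contra}.
\end{proof}

For uniqueness the bound \eqref{H2} on $\nabla u_t$ is not enough, because $K$ is large. The next lemma recovers smallness.

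\begin{lemma}\label{split}
Let $(\rho,u)$ be a global regular solution with $[u_0]\le M$ and $\sup_TA(T)\le\kappa\le1$. On each interval $J=(\tau,2\tau)$ we can write $\dot u=y_1+y_2$, with $y_1,y_2\in L^2(J;D^{1,2}_0)$ and
\begin{equation}\label{gamma}
\int_J\|\nabla u\|_\infty\,dt+\tau^{\frac34}\|\nabla y_1\|_{L^2(J;L^2)}+\tau^{\frac32}\sup_J\big(\|y_2\|_\infty+\|\nabla y_2\|_3\big)\le\gamma:=K\kappa^{\frac16}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, let $\tau=1$. On $[\frac12,4]$, the estimates \eqref{GN}, \eqref{H1} and \eqref{H2} give $Y(u)\le K$ and
\[
\|u\|_\infty+\|\nabla(u\cdot\nabla u)\|_2\le K\kappa,\qquad\|\nabla u\|_3\le\|\nabla u\|_2^{1/3}\|\nabla u\|_4^{2/3}\le K\kappa^{\frac13}.
\]
By \eqref{stokes}, $\|\nabla^2u\|_6\le C\|\nabla\dot u\|_2$, and the right side is bounded by $K$ in $L^2(J)$. So \eqref{GN} gives $\int_J\|\nabla u\|_\infty\le K\kappa^{1/3}$.

Let $w$ solve \eqref{lin} with $w(\frac12)=u_t(\frac12)$. The energy identity and \eqref{H2} give $\int_{1/2}^4\|\nabla w\|_2^2\le K$. Hence $\|\nabla w_t\|_{L^2(1,4;L^2)}\le K$ by Lemma \ref{second}.

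The difference $v=u_t-w$ vanishes at $t=\frac12$ and solves \eqref{lin} with the force $\mathcal F(u)$. By \eqref{F},
\[
\frac12\frac d{dt}\|\sqrt\rho\,v\|_2^2+\|\nabla v\|_2^2\le K\kappa\big(1+\|\nabla u_t\|_2\big)\|\sqrt\rho\,v\|_2+K\kappa^{\frac13}\|\nabla v\|_2 .
\]
Therefore $\|\nabla v\|_{L^2(1/2,4;L^2)}\le K\kappa^{1/3}$.

With $h=\kappa^{1/6}$, set
\[
y_2=\frac{u(t+h)-u(t)}h,\qquad y_1=u\cdot\nabla u+\frac1h\int_0^h\big(u_t(t)-u_t(t+s)\big)\,ds .
\]
Then $\|y_2\|_\infty+\|\nabla y_2\|_3\le K\kappa^{1/3}/h$. Writing $u_t=v+w$, we also get
\[
\|\nabla y_1\|_{L^2(J;L^2)}\le K(\kappa+\kappa^{1/3}+h).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Choose $\kappa=\kappa(M)\le1$ so small that the number $\gamma$ in \eqref{gamma} is at most $\frac18$ and satisfies the condition $C\gamma<1$ met in the uniqueness argument below. Let $\varepsilon_1$ be given by Theorem \ref{key}.

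\emph{Existence.} Take densities $\rho_0^n$ as in Lemma \ref{local}, converging a.e.\ to $\rho_0$. With $S$ the Stokes operator, let
\[
u_0^n=(e^{-S/n}-e^{-nS})u_0\in\Ds\cap H^2 .
\]
The operator in parentheses is a contraction on $L^2_\sigma$ and on $\Ds$, and converges strongly to the identity on both. So $[u_0^n]\le M$ and $u_0^n\to u_0$ in $L^2_{loc}$.

The Helmholtz projection and the Stokes semigroup are bounded on $L^q$ for $1<q<\infty$, uniformly in time \cite{Galdi,Giga}. By interpolation they are bounded on $L^{3,\infty}$. By Lemma \ref{refined},
\[
\|u_0^n\|_{L^{3,\infty}}\le CM^{2/3}\varepsilon^{1/3}\le\varepsilon_1
\]
if $\varepsilon$ is small.

For the regular solution $(\rho^n,u^n)$, the function $A$ is continuous and $A(0)=0$. By Theorem \ref{key} it cannot reach $2$, so $A\le\kappa$ on $[0,T^*)$. Then \eqref{H1} and Lemma \ref{local} give $T^*=\infty$. Lemma \ref{limit} and a diagonal argument produce a global solution $(\rho,u)$ with $\|\nabla u\|_2\le CMt^{-1/4}$. It inherits \eqref{gamma} by weak compactness and lower semicontinuity.

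\emph{Decay.} Suppose $\sqrt{\rho_0}u_0\in L^2$. With $a$ as in \eqref{a}, Lemma \ref{transport}(a) gives
\[
\|\sqrt{\rho(t)}\,u(t)\|_2\le\|\sqrt{\rho(t)}\,a\|_2+CMt^{\frac14}\le\|\sqrt{\rho_0}\,u_0\|_2+CMt^{\frac14}.
\]
So \eqref{energy} holds, and $2\int_0^\infty\|\nabla u\|_2^2\le\|\sqrt{\rho_0}u_0\|_2^2$. Taking $w=u_t$ in \eqref{test} shows that $u$ satisfies \eqref{E1}. Hence $t\|\nabla u(t)\|_2^2\le C\int_{t/2}^t\|\nabla u\|_2^2$, and \eqref{decay} follows.

\emph{Uniqueness.} We adapt the duality argument of \cite{HSWZ} and the use of the rate $t^{1/4}$ in \cite{HSWZZ}. Let $(\tilde\rho,\tilde u)$ be any solution on $(0,T]$ with the same data, and put $z=\tilde u-u$ and $\varrho=\tilde\rho-\rho$.

Applying Lemma \ref{transport}(a) to both densities, we get
\begin{equation}\label{compare}
\|\sqrt{\tilde\rho(t)}\,y\|_2\le\|\sqrt{\rho(t)}\,y\|_2+C'\sqrt t\,\|\nabla y\|_2\qquad(y\in D^{1,2}_0),
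\end{equation}
and the same with $\rho$ and $\tilde\rho$ exchanged. Here $C'$ depends on the two solutions. Write $z=(\tilde u-a)-(u-a)$, with $a$ as in \eqref{a}. Then (iii) and \eqref{compare} show that
\[
Z=\sup_{0<t\le T}t^{-\frac14}\big(\|\sqrt{\tilde\rho}\,z(t)\|_2+\|\nabla z\|_{L^2(0,t;L^2)}\big)<\infty .
\]
They also show that $\sqrt\rho\,z$ and $\sqrt{\tilde\rho}\,\dot u$ belong to $L^2_{loc}((0,T];L^2)$. So we can take $w=z$ in \eqref{test} for both solutions. With Lemma \ref{transport}(b) this gives
\begin{equation}\label{rel}
\frac12\frac d{dt}\|\sqrt{\tilde\rho}\,z\|_2^2+\|\nabla z\|_2^2=-\int\tilde\rho\,(z\cdot\nabla u)\cdot z\,dx-\int\varrho\,\dot u\cdot z\,dx .
\end{equation}

To estimate $\varrho$, note that $\partial_t\varrho+\dv(\varrho u)=-\dv(\tilde\rho z)$. Given $t$ and $\varphi\in C_0^\infty(\R^3)$, let $\varphi_s$ solve $\partial_s\varphi_s+u\cdot\nabla\varphi_s=0$ for $0<s\le t$, with value $\varphi$ at $s=t$. The flow of $u$ preserves volume, so by \eqref{gamma} and $\gamma\le\frac18$,
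\[
\|\nabla\varphi_s\|_q\le2(t/s)^{\frac14}\|\nabla\varphi\|_q\qquad(1\le q\le\infty).
\]
The two mass equations give $|\int\varrho(s)\varphi_s|\le C'\sqrt s\,\|\nabla\varphi_s\|_1$, which tends to $0$ as $s\to0$. Therefore
\[
\int\varrho(t)\varphi\,dx=\int_0^t\!\!\int\tilde\rho\,z\cdot\nabla\varphi_s\,dx\,ds .
\]
We bound $\tilde\rho z$ either in $L^2$, or in $L^3$ by $C\|\sqrt{\tilde\rho}z\|_2^{1/2}\|\nabla z\|_2^{1/2}$. Summing over dyadic intervals in $s$, we obtain
\begin{equation}\label{dual}
\Big|\int\varrho(t)\varphi\,dx\Big|\le CZ\min\big\{t^{\frac54}\|\nabla\varphi\|_2,\ t\,\|\nabla\varphi\|_{3/2}\big\}.
\end{equation}

By density, \eqref{dual} applies to $\varphi=\zeta_R\,y_1\cdot z$ and to $\varphi=\zeta_R\,y_2\cdot z$. Add the two estimates and let $R\to\infty$, using $\varrho\,\dot u\cdot z\in L^1$ and $\|z\nabla\zeta_R\|_2\to0$. The result is
\[
\Big|\int\varrho\,\dot u\cdot z\,dx\Big|\le CZ\Big(t\|\nabla y_1\|_2+t^{\frac54}\big(\|y_2\|_\infty+\|\nabla y_2\|_3\big)\Big)\|\nabla z\|_2 .
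\]
By \eqref{gamma}, the integral over $(\tau,2\tau)\subset(0,T]$ of the absolute value of the right side of \eqref{rel} is at most $C\gamma Z^2\tau^{1/2}$. Summing over $\tau=2^{-k}t$, $k\ge1$, we arrive at
\[
Z^2\le C\gamma Z^2 ,
\]
where $C$ is independent of $M$ and of the solutions. Since $C\gamma<1$, we get $Z=0$. Thus $z=0$, and $\varrho=0$ by \eqref{dual}.
\end{proof}

\section{Proof of Theorem \ref{main} for the case of a bounded domain}

Let $\Omega$ be smooth and bounded. Lemmas \ref{first}--\ref{split} and the argument of Subsection 4.2 hold as written, with constants that are the same for all translates and dilates of $\Omega$. It remains to prove the following.

\begin{theorem}\label{keyb}
The statement of Theorem \ref{key} holds for $\Omega$, with $\varepsilon_1$ depending on $M$, $\kappa$ and $\Omega$.
\end{theorem}

\begin{proof}
We argue by contradiction as before. The rescaled solutions now live on $\Omega_n=(\Omega-x_n)/\sqrt{t_n}$, and we extend $\rho^n$ and $u^n$ by zero. The proof of Lemma \ref{limit} gives a limit $(\rho,u)$ on $(0,1]\times\R^3$ which satisfies (i) and \eqref{contra}, with
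\[
u\in H^1_{loc}((0,1];\Ds(\R^3)),\qquad\sqrt\rho\,\dot u\in L^2_{loc}((0,1];L^2),
\]
and $\rho^n\dot u^n\to\rho\dot u$ in distributions. We have to recover \eqref{energy}. For this we treat the exterior of $\Omega_n$ as part of the potential in Theorem \ref{orth}.

Let $\sigma_n$ be the indicator function of $\R^3\setminus\Omega_n$. The area of $\partial\Omega_n$ inside any ball of radius $r$ is at most $Cr^2$. By compactness in $BV_{loc}$, we may assume that $\sigma_n\to\sigma$ a.e., where $\sigma$ is an indicator function. Then $\sigma u=0$ and $\sigma\rho=0$.

Normalize $P^n$ to have mean zero. Rescaling a fixed extension operator for $\Omega$, we extend $P^n$ and $G^n=-\curl u^n$ from $\Omega_n$ to $\R^3$. By Poincar\'e's inequality,
\[
\|G^n\|_{L^2(\R^3)}\le C\|\nabla u^n\|_2,\qquad\|(\nabla G^n,\nabla P^n)\|_{L^2(\R^3)}\le C\|(\nabla^2u^n,\nabla P^n)\|_{L^2(\Omega_n)}.
\]
Put $R^n=\nabla P^n-\curl G^n$. Then in all of $\R^3$,
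\[
\nabla P^n=\curl G^n-\rho^n\dot u^n+\sigma_nR^n,\qquad\curl u^n=-(1-\sigma_n)G^n .
\]
By \eqref{H1} and \eqref{H2}, we can pass to weak limits $P$, $G$, $R$ in $L^2_{loc}((0,1];X)$, with $X=D^{1,2}_0$, $H^1$, $L^2$ respectively. For a.e.\ $t$ we obtain
\[
\nabla P=\curl G+\sqrt{\rho+\sigma}\,\big(-\sqrt\rho\,\dot u+\sigma R\big),\qquad G\cdot\curl u=-|\curl u|^2 .
\]
Theorem \ref{orth}, with $V=\rho+\sigma$ and $w=u$, now gives
\[
\int\rho\dot u\cdot u\,dx+\|\nabla u\|_2^2=0 .
\]
By Lemma \ref{transport}(b) this is \eqref{energy}. As before $u=0$, which contradicts \eqref{contra}.
\end{proof}

Using Theorem \ref{keyb} in place of Theorem \ref{key} in Subsection 4.2 completes the proof of Theorem \ref{main}.

\end{document}
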